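\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[P\'olya Peaks and Tangent Measures]{P\'olya Peaks and Tangent Measures of Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Badger's theorem that if all tangent measures to harmonic measure at a boundary point of an NTA domain come from harmonic polynomials, then these polynomials are homogeneous of one common degree. The proof blows up at scales that maximize a density ratio with a non-integer exponent. It applies to any Radon measure and needs no bound on the degrees.\end{abstract}
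\maketitle

\section{Introduction}

This paper concerns the following question. If every blow-up of a measure at a point is described by a harmonic polynomial, why must the polynomials be homogeneous? The question comes from a two-phase free boundary problem on the non-tangentially accessible (NTA) domains of Jerison and Kenig \cite{JK}. Kenig and Toro \cite{KT} proved that when the harmonic measures on the two sides of a boundary are suitably close to each other, the blow-ups of the boundary are zero sets of harmonic polynomials. Badger \cite{B} then showed that only homogeneous polynomials occur, and that their degree is determined by the point. We give an elementary proof of his theorem.

Let $n\geq 2$. If $h:\RR^n\rightarrow\RR$ is harmonic, then $h^+=\max(h,0)$ is subharmonic, so its distributional Laplacian is a Radon measure. This is the \emph{harmonic measure $\omega_h$ associated to $h$}:
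\begin{equation}\label{omegah}\int\psi\,d\omega_h=\int_{\RR^n} h^+\Delta\psi\,dx\quad\text{for all }\psi\in C_c^\infty(\RR^n).\end{equation}
As in \cite{B}, for $d,k\geq 1$ we put
\begin{align*}
\mathcal{P}_d&=\{\omega_h: h\not\equiv 0\text{ is a harmonic polynomial, }h(0)=0,\ \deg h\leq d\},\\
\mathcal{F}_k&=\{\omega_h: h\not\equiv 0\text{ is a harmonic polynomial, homogeneous of degree }k\}.
\end{align*}
The set of tangent measures of $\mu$ at $Q$ is denoted by $\Tan(\mu,Q)$; see \S2.

\begin{theorem}[\cite{B} Theorem 1.1]\label{MainThm} Suppose that $\omega$ is harmonic measure, with finite or infinite pole, on an NTA domain $\Omega\subset\RR^n$, and that $\Tan(\omega,Q)\subset\mathcal{P}_d$ at a point $Q\in\partial\Omega$. Then there is $k\in\{1,\dots,d\}$ with $\Tan(\omega,Q)\subset\mathcal{F}_k$.\end{theorem}

The proof in \cite{B} rests on a connectedness criterion for cones of measures due to Kenig, Preiss and Toro \cite{KPT}, which goes back to Preiss \cite{P}. Applying the criterion takes three steps. One finds a first tangent measure in $\mathcal{F}_k$ by taking tangents of tangents. One shows that the cones involved have compact bases. Finally, one separates $\mathcal{F}_k$ from the other tangent measures at large scales, using inequalities for spherical harmonics and doubling estimates for $\omega_h$ with constants depending only on $n$ and $d$. The closest later work known to us is that of Azzam and Mourgoglou \cite{AM}. They proved that $\mathcal{P}_d$ has a compact basis, and thereby extended the theorem to arbitrary Radon measures. For elliptic measures in a two-phase problem, they also reached the conclusion without assuming a bound on the degree. Their argument retains the connectedness criterion and the three steps.

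We use neither the criterion nor any of these steps. Apart from basic properties of harmonic functions, our only tool is the weak compactness of Radon measures. The domain plays no role, and we prove Theorem \ref{MainThm} in the following form.

\begin{theorem}\label{General} Let $\mu$ be a Radon measure on $\RR^n$, let $Q\in\RR^n$, and assume that $\Tan(\mu,Q)\subset\bigcup_{d\geq 1}\mathcal{P}_d$. Then there is $k\geq 1$ such that every harmonic polynomial $h$ with $h(0)=0$ and $\omega_h\in\Tan(\mu,Q)$ is homogeneous of degree $k$.\end{theorem}

The idea is to follow a single function of one variable. Suppose that terms of two degrees $j<k$ occur among the polynomials. Take a non-integer $s$ between $j$ and $k$, and consider the density ratio $\mu(B(Q,r))/r^{n-2+s}$. As $r\downarrow 0$, the term of degree $j$ makes this ratio rise by arbitrarily large factors, and the term of degree $k$ makes it fall by arbitrarily large factors. Between a rise and a later fall there is a maximum. Blowing up at the maxima gives a tangent measure $\omega_h$ with $\omega_h(B(0,t))\leq t^{n-2+s}$ for all $t>0$. Then $h$ has no terms of degree less than $s$ and none of degree greater than $s$, which is impossible.

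Maxima of this kind are known in function theory as \emph{P\'olya peaks}. Drasin and Shea \cite{DS} proved that the orders for which an increasing function has peaks fill an interval. Lemma \ref{peak} below, which we prove from scratch, is a version of their existence theorem for tangent measures. The strategy of collapsing this interval by restricting the possible orders also comes from function theory; see Eremenko \cite{E} and, for recent instances, \cite{BE} and \cite{EZ}. Our contribution is to observe that this strategy can replace the theory of cones of measures in Theorem \ref{MainThm}.

For completeness, we also deduce Badger's application to the free boundary problem. A domain $\Omega$ is called \emph{2-sided NTA} if both $\Omega^+=\Omega$ and $\Omega^-=\RR^n\setminus\overline{\Omega}$ are NTA. We write $\omega^\pm$ for the harmonic measures of $\Omega^\pm$.

\begin{theorem}[\cite{B} Theorem 1.3]\label{MainApp} Suppose that $\Omega\subset\RR^n$ is 2-sided NTA, that $\omega^+\ll\omega^-\ll\omega^+$, and that $\log(d\omega^-/d\omega^+)\in\VMO(d\omega^+)$. Then $\partial\Omega$ is a disjoint union $\Gamma_1\cup\dots\cup\Gamma_d$, with $d$ depending only on $n$ and the NTA constants, such that:
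\begin{enumerate}
\item If $Q\in\Gamma_k$ and $r_i\downarrow 0$, then a subsequence of $(\partial\Omega-Q)/r_i$ converges locally in Hausdorff distance to $h^{-1}(0)$, where $h$ is a homogeneous harmonic polynomial of degree $k$ and $\{\pm h>0\}$ are unbounded 2-sided NTA domains.
\item $\omega^\pm(\partial\Omega\setminus\Gamma_1)=0$.
\end{enumerate}\end{theorem}

In \S2 we construct tangent measures with bounded density ratio, and in \S3 we read off the growth of $\omega_h$ from (\ref{omegah}). The two lemmas are combined in \S4 to prove Theorems \ref{General} and \ref{MainThm}. Section 5, which is not needed for those proofs, derives Theorem \ref{MainApp}.

\section{Tangent Measures at Peak Scales}

Let $B(x,r)$ be the closed ball of center $x$ and radius $r$, and write $B_r=B(0,r)$. For a Radon measure $\mu$ on $\RR^n$, set $T_{x,r}[\mu](E)=\mu(x+rE)$. Weak convergence $\mu_i\rightharpoonup\nu$ means that $\int f\,d\mu_i\rightarrow\int f\,d\nu$ for all $f\in C_c(\RR^n)$. Any sequence of Radon measures with $\sup_i\mu_i(B_r)<\infty$ for every $r>0$ has a weakly convergent subsequence (\cite{M} Theorem 1.23).

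\begin{defn} The set $\Tan(\mu,Q)$ of \emph{tangent measures} consists of all non-zero Radon measures $\nu$ such that $c_iT_{Q,r_i}[\mu]\rightharpoonup\nu$ for some $c_i>0$ and $r_i\downarrow 0$.\end{defn}

It is convenient to measure balls with a smooth cutoff. Fix a radial function $\varphi\in C_c^\infty(\RR^n)$ that is non-increasing in $|x|$ and equal to $1$ on $B_1$. Given an exponent $a>0$, define the \emph{density ratio}
\begin{equation}\label{theta}\theta_\mu(r)=\frac{1}{r^a}\int\varphi(x/r)\,d\mu(x),\qquad r>0.\end{equation}
This function is continuous, and $\mu(B_r)\leq r^a\theta_\mu(r)$. The integral in (\ref{theta}) is non-decreasing in $r$, so for any $L>1$,
\begin{equation}\label{slow}\theta_\mu\leq L^a\theta_\mu(r)\quad\text{on the interval }[r/L,r].\end{equation}
The density ratio of $cT_{0,r}[\mu]$ at radius $t$ is $cr^a\theta_\mu(tr)$. Hence
\begin{equation}\label{limit}c_iT_{0,r_i}[\mu]\rightharpoonup\nu\quad\Longrightarrow\quad c_ir_i^a\,\theta_\mu(tr_i)\rightarrow\theta_\nu(t)\quad\text{for every }t>0.\end{equation}

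\begin{lemma}\label{peak} Let $a>0$ and let $\nu_0,\nu_\infty\in\Tan(\mu,Q)$, not necessarily distinct. If $\theta_{\nu_0}$ is unbounded on $(0,1)$ and $\theta_{\nu_\infty}$ is unbounded on $(1,\infty)$, then some $\nu\in\Tan(\mu,Q)$ satisfies $\theta_\nu\leq 1$ on $(0,\infty)$.\end{lemma}

\begin{proof} We may assume $Q=0$. Fix an integer $L\geq 2$, and choose $0<p<1<q$ with $\theta_{\nu_0}(p)>L^a\theta_{\nu_0}(1)$ and $\theta_{\nu_\infty}(q)>L^a\theta_{\nu_\infty}(1)$. By (\ref{limit}), we can pick first a radius $\beta<1/L$ from the sequence defining $\nu_0$, and then a radius $\alpha<p\beta/q$ from the sequence defining $\nu_\infty$, so that
\begin{equation}\label{ends}\theta_\mu(p\beta)>L^a\theta_\mu(\beta)\quad\text{and}\quad\theta_\mu(q\alpha)>L^a\theta_\mu(\alpha).\end{equation}
Let $\rho_L$ be a point at which $\theta_\mu$ attains its maximum over $I=[\alpha/L,\beta]$. Both $q\alpha$ and $p\beta$ lie in $I$. By (\ref{slow}) and (\ref{ends}), the maximum is therefore positive, and it is attained neither in $[\alpha/L,\alpha]$ nor in $[\beta/L,\beta]$. Thus $\alpha<\rho_L<\beta/L$, and so $[\rho_L/L,L\rho_L]\subset I$. It follows that the measure $\mu_L=T_{0,\rho_L}[\mu]/(\rho_L^a\theta_\mu(\rho_L))$ satisfies
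\begin{equation}\label{peakbound}\theta_{\mu_L}(1)=1\quad\text{and}\quad\theta_{\mu_L}(t)=\frac{\theta_\mu(t\rho_L)}{\theta_\mu(\rho_L)}\leq 1\quad\text{for }1/L\leq t\leq L.\end{equation}

Now let $L\rightarrow\infty$. We have $\rho_L\rightarrow 0$, and $\mu_L(B_t)\leq t^a$ whenever $L\geq t\geq 1$. Hence, along a subsequence, $\rho_L\downarrow 0$ and $\mu_L$ converges weakly to a Radon measure $\nu$. By (\ref{peakbound}), $\theta_\nu(1)=1$ and $\theta_\nu(t)\leq 1$ for all $t>0$. In particular $\nu\neq 0$, so $\nu\in\Tan(\mu,0)$.\end{proof}

\section{Growth of Polynomial Harmonic Measures}

We first note that if $h\not\equiv 0$ is harmonic on $\RR^n$, then
\begin{equation}\label{support}h(y)=0\quad\Longrightarrow\quad y\in\spt\omega_h.\end{equation}
Otherwise, by Weyl's lemma, $h^+$ and $h^-=h^+-h$ would both be harmonic in a ball around $y$. They are non-negative and vanish at $y$, so they would vanish in the whole ball, forcing $h\equiv 0$.

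By the \emph{terms} of a polynomial we mean its non-zero homogeneous parts. The terms of a harmonic polynomial are harmonic, because $\Delta$ lowers each degree by two. The next lemma is a qualitative form of the growth estimates in \S4 of \cite{B}; the limit $t\rightarrow 0$ in its proof also appears in \cite{AM}. Since we need no uniform constants, a change of variables suffices.

\begin{lemma}\label{growth} Let $h$ be a harmonic polynomial with $h(0)=0$, let $s>0$, and take $a=n-2+s$ in (\ref{theta}).
\begin{enumerate}
\item If $h$ has a term of degree less than $s$, then $\theta_{\omega_h}$ is unbounded on $(0,1)$.
\item If $h$ has a term of degree greater than $s$, then $\theta_{\omega_h}$ is unbounded on $(1,\infty)$.
\end{enumerate}\end{lemma}

\begin{proof} Apply (\ref{omegah}) with $\psi(x)=\varphi(x/t)$ and substitute $x=ty$. For any integer $m$, this gives
\begin{equation}\label{scaling}\theta_{\omega_h}(t)=t^{m-s}\int\big(t^{-m}h(ty)\big)^+\Delta\varphi(y)\,dy.\end{equation}
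For (1), let $h_m$ be the term of lowest degree $m$, and let $t\rightarrow 0$. For (2), let $h_m$ be the term of highest degree $m$, and let $t\rightarrow\infty$. In both cases $t^{m-s}\rightarrow\infty$, and $t^{-m}h(ty)\rightarrow h_m(y)$ uniformly on compact sets. So the integral in (\ref{scaling}) tends to $\int h_m^+\Delta\varphi\,dy=\int\varphi\,d\omega_{h_m}$. This limit is positive by (\ref{support}), because $h_m(0)=0$. Hence $\theta_{\omega_h}(t)\rightarrow\infty$.\end{proof}

\section{Only One Degree Occurs}

\begin{proof}[Proof of Theorem \ref{General}] Let $H$ be the set of harmonic polynomials $h$ with $h(0)=0$ and $\omega_h\in\Tan(\mu,Q)$. We must show that all terms of all members of $H$ have the same degree. Suppose instead that $f\in H$ has a term of degree $j$ and that $g\in H$ has a term of degree greater than $j$; we allow $f=g$. Put $s=j+\frac12$ and $a=n-2+s$.

By Lemma \ref{growth}, $\theta_{\omega_f}$ is unbounded on $(0,1)$ and $\theta_{\omega_g}$ is unbounded on $(1,\infty)$. Lemma \ref{peak} provides $\nu\in\Tan(\mu,Q)$ with $\theta_\nu\leq 1$, and by hypothesis $\nu=\omega_h$ for some $h\in H$. By Lemma \ref{growth} again, $h$ has no term of degree less than $s$ and no term of degree greater than $s$. Since $s$ is not an integer, $h\equiv 0$. This contradicts $\nu\neq 0$.\end{proof}

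\begin{proof}[Proof of Theorem \ref{MainThm}] We may assume $\Tan(\omega,Q)\neq\emptyset$. Each tangent measure is $\omega_h$ for a harmonic polynomial $h$ with $h(0)=0$ and $\deg h\leq d$. By Theorem \ref{General}, all these polynomials are homogeneous of one degree $k$, and necessarily $1\leq k\leq d$.\end{proof}

\begin{remark} Theorem \ref{General} remains true if we assume only that each tangent measure is $\omega_h$ for an entire harmonic function $h$ with $h(0)=0$. It is enough to extend Lemma \ref{growth} to such functions, expanded as $h=\sum_{m\geq 1}h_m$ in homogeneous harmonic polynomials. The proof of (1) is unchanged. For (2), suppose that $\theta_{\omega_h}$ is bounded on $(1,\infty)$, and let $\sigma$ be surface measure on $S^{n-1}$. Since $\Delta|h|=2\omega_h$, Jensen's formula for subharmonic functions gives
\[\int_{S^{n-1}}|h(R\xi)|\,d\sigma(\xi)=\int_{S^{n-1}}|h|\,d\sigma+2\int_1^R\frac{\omega_h(B_t)}{t^{n-1}}\,dt=O(R^s)\quad\text{as }R\rightarrow\infty.\]
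By orthogonality of spherical harmonics, $R^m\int h_m^2\,d\sigma=\int h(R\xi)h_m(\xi)\,d\sigma(\xi)=O(R^s)$. Hence $h_m\equiv 0$ for all $m>s$. \hfill$\dashv$\end{remark}

\section{Blow-ups of the Free Boundary}

The passage to Theorem \ref{MainApp} follows \S6 of \cite{B} and uses the same two earlier results. The first is the blow-up theorem of Kenig and Toro. As noted in \cite{B}, the bound on the degree is contained in their proof.

\begin{theorem}[\cite{KT} Theorems 4.2, 4.4]\label{KenigToro} Under the hypotheses of Theorem \ref{MainApp}, there is $d\geq 1$, depending only on $n$ and the NTA constants, with the following property. Given $Q\in\partial\Omega$ and $r_i\downarrow 0$, there is a harmonic polynomial $h\not\equiv 0$ with $h(0)=0$ and $\deg h\leq d$ such that $\{\pm h>0\}$ are unbounded 2-sided NTA domains and, along a subsequence,
\begin{equation}\label{ktlimit}\frac{T_{Q,r_i}[\omega^+]}{\omega^+(B(Q,r_i))}\rightharpoonup\omega_h\quad\text{and}\quad\frac{\partial\Omega-Q}{r_i}\rightarrow h^{-1}(0)\text{ locally in Hausdorff distance}.\end{equation}\end{theorem}

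\begin{theorem}[\cite{P}; see \cite{M} Theorem 14.16]\label{translate} If $\mu$ is a Radon measure on $\RR^n$, then for $\mu$-a.e.\ $Q$ we have $T_{y,1}[\nu]\in\Tan(\mu,Q)$ for all $\nu\in\Tan(\mu,Q)$ and all $y\in\spt\nu$.\end{theorem}

\begin{proof}[Proof of Theorem \ref{MainApp}] Let $Q\in\partial\Omega$. The limit $\omega_h$ in (\ref{ktlimit}) is non-zero by (\ref{support}), so it belongs to $\Tan(\omega^+,Q)$. Conversely, suppose that $c_iT_{Q,r_i}[\omega^+]\rightharpoonup\nu\neq 0$, and pass to a subsequence along which (\ref{ktlimit}) holds. The two sequences of measures differ by scalar factors. Testing against a function in $C_c(\RR^n)$ with positive integral for both limits, we see that these factors converge to some $b\in(0,\infty)$. Hence $\nu=\omega_{bh}\in\mathcal{P}_d$.

Thus $\emptyset\neq\Tan(\omega^+,Q)\subset\mathcal{P}_d$, and Theorem \ref{General} assigns to $Q$ a unique degree $k(Q)\leq d$. Put $\Gamma_k=\{Q\in\partial\Omega:k(Q)=k\}$. Every polynomial produced by Theorem \ref{KenigToro} at a point of $\Gamma_k$ is homogeneous of degree $k$, which proves (1).

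For (2), let $Q\in\partial\Omega$ be a point at which the conclusion of Theorem \ref{translate} holds for $\omega^+$, and let $h$ be a polynomial given by Theorem \ref{KenigToro} at $Q$. Take a point where $h$ is positive, and let $y$ be a nearest zero of $h$. Then $\nabla h(y)\neq 0$ by Hopf's lemma, and $y\in\spt\omega_h$ by (\ref{support}). So the polynomial $g=h(y+\cdot)$ vanishes at the origin, has a term of degree one, and satisfies $\omega_g=T_{y,1}[\omega_h]\in\Tan(\omega^+,Q)$. By Theorem \ref{General}, $k(Q)=1$. Therefore $\omega^+(\partial\Omega\setminus\Gamma_1)=0$, and the same holds for $\omega^-$ because $\omega^-\ll\omega^+$.\end{proof}

\end{document}
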